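\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{\mathsf{inv}}

\numberwithin{equation}{section}

\title{$e$-positivity of vertical strip LLT polynomials via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of D'Adderio's theorem that a vertical strip LLT polynomial $G_{\nu}[X;q]$ becomes $e$-positive when $q$ is replaced by $q+1$.

The proof starts from the definition by tableaux and relies on no other result. We write $G_\nu$ as a coefficient of a product of linear factors in noncommuting variables, and we move the first variable to the right end of this product. What comes out is a sum of elementary symmetric functions times iterated commutators, each of which is visibly positive. The symmetry of $G_\nu$ and the orientation formula of Alexandersson and Sulzgruber follow from the same computation.
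\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{DA} D'Adderio proved that $G_\nu[X;q+1]$ is $e$-positive for every tuple $\nu$ of vertical strips, where $G_\nu[X;q]$ is the polynomial of Lascoux, Leclerc and Thibon \cite{LLT}. This settled conjectures of \cite{AP} and \cite{GHQR}, and with them several conjectures of Bergeron \cite{Ber}. His proof uses a theorem of Carlsson and Mellit \cite{CM} to express $G_\nu$ by a word in the operators of the Dyck path algebra, and then straightens this word with the relations of that algebra.

We know of three later proofs. Alexandersson and Sulzgruber \cite{AS} established an explicit expansion in terms of orientations, conjectured in \cite{Ale} and \cite{GHQR}. They show that a system of linear relations indexed by Schr\"oder paths has a unique solution, and they verify these relations for both sides of the formula. Abreu and Nigro \cite{AN} obtained an expansion in terms of increasing forests from the characterization of unicellular LLT polynomials by the modular law, and they pass to vertical strips by inclusion-exclusion. Recently Alexandersson and Dai \cite{AD} refined the orientation formula to flip classes, by combining a four-term identity with a connectivity theorem for these classes. Each of the four proofs needs a family of linear relations, together with an argument showing that they suffice to reduce every case to known ones.

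The proof in this article needs no such reduction, and it uses no Dyck path algebra, no plethysm and no formula guessed in advance. It does not even assume that $G_\nu$ is symmetric. We attach to each cell $a$ of $\nu$ a noncommuting variable $y_a$, in such a way that products with a repeated variable vanish and
\[ [[y_a,y_c],y_b]=0\qquad\text{for }a<b<c. \]
These two rules give the commutation relation of Lemma~\ref{lem:key}, which matches the recursion satisfied by the $e_m$ when a variable is added. The theorem is read off from it. The positivity comes from the fact that $q^r$ and $q^r-1$ are polynomials in $q-1$ with nonnegative coefficients.

The setting is borrowed from earlier work. Encoding symmetric functions by products of noncommuting linear factors is the method of Fomin and Greene \cite{FG}. It was applied to LLT polynomials by Lam \cite{Lam}, and our algebra is a square-free variant of his algebra of ribbon Schur operators. The cubic relation above is one of the relations of Blasiak and Fomin \cite[Theorem~2.1]{BF}, who also credit Kirillov. Part (2) of our Lemma~\ref{lem:first} is a special case of their theorem, and we reprove it in one line. The contribution of this article is Lemma~\ref{lem:key} and its use in Theorem~\ref{thm:main}, which are new as far as we know. The resulting expansion is equivalent to the one in \cite{AS}.

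\medskip

Sections~1 and~2 contain the notation and the definition of $G_\nu$. Section~3 introduces the algebra, and Section~4 identifies $G_\nu$ as a coefficient in it. The theorem is proved in Section~5. In Section~6, which is not needed for the proof, we deduce the orientation formula and the statements of \cite{DA} about path operators.

\section{Symmetric function notation}

We write $e_m$ for the \emph{elementary symmetric function} of degree $m$ in the variables $X=(x_1,x_2,\dots)$, with $e_0=1$, and $e_\mu=e_{\mu_1}e_{\mu_2}\cdots$. All we need about them is that, for $m,j\geq 1$,
\begin{equation}\label{eq:pascal}
e_m(x_1,\dots,x_j)=e_m(x_1,\dots,x_{j-1})+x_j\,e_{m-1}(x_1,\dots,x_{j-1}).
\end{equation}

\begin{definition}
A formal power series in $X$ is \emph{$e$-positive} if it is a linear combination of the $e_\mu$ with coefficients in $\mathbb{N}[q]$.
\end{definition}

Thus $G[X;q+1]$ is $e$-positive exactly when $G[X;q]$ is a combination of the $e_\mu$ with coefficients in $\mathbb{N}[q-1]$. This set is closed under sums and products, and it contains $q^r$ and $q^r-1$ for all $r\geq 0$.

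We will work with finitely many variables $x_1,\dots,x_N$. The coefficients that we find do not depend on $N$, so our expansions hold in infinitely many variables as well.

\section{Vertical strip LLT polynomials}

In this section we recall the definition of $G_\nu$, in the model of \cite{HHL} and with the components ordered as in \cite{DA}, and we isolate the one property of it that we use.

\subsection{Definition}

Let $\nu=(\nu^1,\dots,\nu^k)$ be a tuple of \emph{vertical strips}, i.e.\ each $\nu^i$ consists of consecutive cells of one column, drawn in French notation. The \emph{diagonal} $d(u)$ of a cell $u$ is its row index minus its column index. Given $u\in\nu^i$ and $v\in \nu^j$, we call the ordered pair $(u,v)$
\begin{itemize}
\item \emph{attacking} if $d(v)=d(u)$ and $i<j$, or if $d(v)=d(u)+1$ and $i>j$;
\item \emph{strict} if $d(v)=d(u)+1$ and $i=j$, i.e.\ if $v$ is right above $u$ in the same strip.
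\end{itemize}

\begin{definition}
Let $S$ be a set of cells of $\nu$. A \emph{tableau} on $S$ is a map $T:S\to\{1,\dots,N\}$ such that $T(u)<T(v)$ for every strict pair $(u,v)$ of cells of $S$. An \emph{inversion} of $T$ is an attacking pair $(u,v)$ of cells of $S$ with $T(u)<T(v)$, and $\inv(T)$ is the number of inversions. We set
\[ G_S:=\sum_{T}q^{\inv(T)}\mathbf{x}^T,\qquad \mathbf{x}^T:=\prod_{u\in S}x_{T(u)}, \]
where the sum is over the tableaux on $S$; in particular $G_\emptyset=1$. When $S$ consists of all the cells, $G_S$ is the \emph{vertical strip LLT polynomial} $G_\nu[X;q]$.
\end{definition}

\subsection{The reading order}

For $u\in\nu^i$ let $p(u):=k\,d(u)+i$. These integers are distinct. From now on we name the cells $1,2,\dots,n$ by increasing value of $p$, and we set $[n]:=\{1,\dots,n\}$.

\begin{lemma}\label{lem:between}
If $(a,c)$ is attacking or strict, then $a<c$, and for every $b$ with $a<b<c$ both $(a,b)$ and $(b,c)$ are attacking.
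\end{lemma}
\begin{proof}
A pair $(u,v)$ is attacking if and only if $0<p(v)-p(u)<k$, and it is strict if and only if $p(v)-p(u)=k$.
\end{proof}

\section{An algebra of cells}

In this section we turn the weights of the previous section into a multiplication rule. For $a,b\in[n]$ and $A,B\subseteq[n]$ let
\[
w(a,b):=\begin{cases}
q & \text{if $(a,b)$ is attacking,}\\
0 & \text{if $a=b$ or $(b,a)$ is strict,}\\
1 & \text{otherwise,}
\end{cases}
\qquad\qquad w(A,B):=\prod_{a\in A,\ b\in B}w(a,b).
\]

\begin{definition}
Let $\mathcal{A}$ be the free module over $\mathbb{Z}[q,z,x_1,\dots,x_N]$ with basis $\{y_A\}_{A\subseteq[n]}$, equipped with the bilinear product
\[ y_A\,y_B:=w(A,B)\,y_{A\cup B}. \]
We abbreviate $y_a:=y_{\{a\}}$ and $[f,g]:=fg-gf$.
\end{definition}

The element $y_\emptyset=1$ is the unit, and the product is associative: both $(y_Ay_B)y_C$ and $y_A(y_By_C)$ vanish unless $A,B,C$ are pairwise disjoint, in which case both equal $w(A,B)w(A,C)w(B,C)\,y_{A\cup B\cup C}$.

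\begin{proposition}
In $\mathcal{A}$ we have
\begin{align}
\label{eq:nil} y_a\,f\,y_a&=0\qquad (a\in[n],\ f\in\mathcal{A}),\\
\label{eq:cubic} [[y_a,y_c],y_b]&=0\qquad (a<b<c).
\end{align}
\end{proposition}
\begin{proof}
The first identity holds because $w(a,a)=0$. For the second one, if $(a,c)$ is neither attacking nor strict, then already $[y_a,y_c]=0$. Otherwise Lemma~\ref{lem:between} gives
\[ y_{\{a,c\}}\,y_b=q\,y_{\{a,b,c\}}=y_b\,y_{\{a,c\}}, \]
and $[y_a,y_c]$ is a scalar multiple of $y_{\{a,c\}}$.
\end{proof}

Commutators taken in increasing order are the source of the positivity.

\begin{proposition}\label{prop:positive}
For every nonempty $B=\{b_1<\dots<b_m\}\subseteq[n]$ we have
\[ [\cdots[[y_{b_1},y_{b_2}],y_{b_3}],\dots,y_{b_m}]=\gamma_B\,y_B\qquad\text{with }\gamma_B\in\mathbb{N}[q-1], \]
where for $m=1$ the left hand side means $y_{b_1}$.
\end{proposition}
\begin{proof}
Setting $B_i:=\{b_1,\dots,b_{i-1}\}$, the definition of the product gives
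\begin{equation}\label{eq:gamma}
\gamma_B=\prod_{i=2}^m\bigl(w(B_i,\{b_i\})-w(\{b_i\},B_i)\bigr).
\end{equation}
For $a<b$ we have $w(a,b)\in\{1,q\}$ and $w(b,a)\in\{0,1\}$. So every factor has the form $q^r$ or $q^r-1$.
\end{proof}

\section{The generating product}

In this section we collect all the polynomials $G_S$ in one element of $\mathcal{A}$.

\begin{definition}
For $S=\{s_1<\dots<s_r\}\subseteq[n]$ we set
\[ E_S(z):=(1+zy_{s_r})\cdots(1+zy_{s_2})(1+zy_{s_1}),\qquad h_S:=y_{s_1}+y_{s_2}+\dots+y_{s_r}. \]
\end{definition}

\begin{proposition}\label{prop:product}
For every $S\subseteq [n]$,
\[ E_S(x_1)E_S(x_2)\cdots E_S(x_N)=\sum_{A\subseteq S}G_A\,y_A. \]
\end{proposition}
\begin{proof}
Expand the product. By \eqref{eq:nil} we can discard the terms with a repeated $y_a$. The others are indexed by the subsets $A\subseteq S$ together with the maps $T:A\to\{1,\dots,N\}$, where $y_a$ is taken from the factor $E_S(x_{T(a)})$. For $a<b$ in $A$, the letter $y_a$ stands to the left of $y_b$ if and only if $T(a)<T(b)$. Hence the term is $\mathbf{x}^Ty_A$ times one weight for each pair $a<b$ in $A$, namely $w(a,b)$ if $T(a)<T(b)$, and $w(b,a)$ otherwise. This weight is $q$ for an attacking pair with $T(a)<T(b)$, it is $0$ for a strict pair with $T(a)\geq T(b)$, and it is $1$ in all other cases.
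\end{proof}

\section{$e$-positivity}

In this section we prove the theorem, by adding one cell at a time. We write $a<S$ when the cell $a$ is smaller than all the elements of $S\subseteq[n]$. In this case
\[ E_{S\cup\{a\}}(z)=E_S(z)(1+zy_a). \]
By \eqref{eq:nil}, the element $1+zy_b$ has inverse $1-zy_b$, and conjugation by it is given by
\begin{equation}\label{eq:conj}
(1-zy_b)\,f\,(1+zy_b)=f+z[f,y_b]\qquad(f\in\mathcal{A}).
\end{equation}

\begin{lemma}\label{lem:first}
Let $S\subseteq[n]$, and write $E=E_S(z)$ and $h=h_S$.
\begin{enumerate}
\item If $a<S$, then $y_aE=E\,(y_a+z[y_a,h])$.
\item The elements $h$ and $E$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We obtain $E^{-1}y_aE$ from $y_a$ by applying the maps $f\mapsto f+z[f,y_b]$ of \eqref{eq:conj}, for $b\in S$ in \emph{decreasing} order. Step $b$ adds $z[y_a,y_b]$ to the term $y_a$, and by \eqref{eq:cubic} it fixes the terms $z[y_a,y_c]$ with $c>b$ that were created before. So the result is $y_a+z[y_a,h]$.

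(2) This is clear for $S=\emptyset$. If it holds for $S$, and $a<S$, then it holds for $S\cup\{a\}$: indeed $[h+y_a,E]=zE[y_a,h]$ by (1), so the Leibniz rule and \eqref{eq:nil} give
\[ [h+y_a,\,E(1+zy_a)]=zE[y_a,h](1+zy_a)+zE[h,y_a]=z^2E[y_a,h]\,y_a=0.\qedhere \]
\end{proof}

The main step consists in conjugating in the opposite direction.

\begin{lemma}\label{lem:key}
Let $a<S$. For $m\geq 1$ let $C_m:=\sum_B\gamma_B\,y_B$, where $B$ runs over the $m$-element subsets of $S\cup\{a\}$ containing $a$. Then
\begin{equation}\label{eq:key}
C_m\,E_S(z)=E_S(z)\,(C_m+z\,C_{m+1}).
\end{equation}
\end{lemma}
\begin{proof}
With $E$ and $h$ as before, define $K_1:=y_a$ and $K_{m+1}:=[K_m,h]$. By \eqref{eq:nil}, $K_m=0$ for $m>n$. Since $h$ commutes with $E$, applying $f\mapsto[f,h]$ repeatedly to Lemma~\ref{lem:first}(1) gives
\[ K_m\,E=E\,(K_m+z\,K_{m+1})\qquad(m\geq 1). \]
So it is enough to show that $K_m=C_m$. Multiply the last identity by $(-z)^{m-1}$ and sum over $m$. The right hand side telescopes to $Ey_a$, hence
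\[ \sum_{m\geq 1}(-z)^{m-1}K_m=E\,y_a\,E^{-1}. \]
By \eqref{eq:conj} with $-z$ in place of $z$, we obtain $Ey_aE^{-1}$ from $y_a$ by applying the maps $f\mapsto f-z[f,y_b]$, for $b\in S$ in \emph{increasing} order. By Proposition~\ref{prop:positive} the result is $\sum_{m\geq1}(-z)^{m-1}C_m$. Now compare the coefficients of $z^{m-1}$.
\end{proof}

\begin{example}
The equality $K_m=C_m$ involves cancellations. Take four cells on one diagonal, $a=1$ and $S=\{2,3,4\}$. Then $K_4$ is the sum of the six commutators $[[[y_1,y_b],y_c],y_d]$ with $\{b,c,d\}=S$. The three with $b>c$ vanish by \eqref{eq:cubic}. Those with $(b,c,d)=(2,4,3)$ and $(3,4,2)$ are $\pm(q-1)(q^2-1)(q^2-q)\,y_{[4]}$, with opposite signs. The remaining one is $C_4=(q-1)(q^2-1)(q^3-1)\,y_{[4]}$.
\end{example}

We can now prove D'Adderio's theorem.

\begin{theorem}\label{thm:main}
For every tuple $\nu$ of vertical strips, $G_\nu[X;q+1]$ is $e$-positive. More precisely, for $a<S$ we have
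\begin{equation}\label{eq:recursion}
G_{S\cup\{a\}}=\sum_{\{a\}\subseteq B\subseteq S\cup\{a\}}\gamma_B\;w(S\setminus B,B)\;e_{|B|}\;G_{S\setminus B}.
\end{equation}
\end{theorem}
\begin{proof}
With $C_m$ as in Lemma~\ref{lem:key}, set
\[ F_j:=1+\sum_{m\geq 1}e_m(x_1,\dots,x_j)\,C_m\qquad(0\leq j\leq N), \]
so that $F_0=1$. We have $C_1=y_a$, and $C_my_a=0$ because every $B$ occurring in $C_m$ contains $a$. Therefore, for $j\geq1$,
\begin{align*}
F_{j-1}\,E_{S\cup\{a\}}(x_j)&=F_{j-1}\,E_S(x_j)\,(1+x_jy_a)\\
\text{(using \eqref{eq:key})}\quad&=E_S(x_j)\Bigl(1+x_jC_1+\sum_{m\geq 1}e_m(x_1,\dots,x_{j-1})\,(C_m+x_jC_{m+1})\Bigr)\\
\text{(using \eqref{eq:pascal})}\quad&=E_S(x_j)\,F_j .
\end{align*}
Applying this for $j=1,2,\dots,N$ in turn, we get
\[ E_{S\cup\{a\}}(x_1)\cdots E_{S\cup\{a\}}(x_N)=E_S(x_1)\cdots E_S(x_N)\,F_N. \]
By Proposition~\ref{prop:product}, comparing the coefficients of $y_{S\cup\{a\}}$ gives \eqref{eq:recursion}.

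In \eqref{eq:recursion} the factor $\gamma_B$ lies in $\mathbb{N}[q-1]$ by Proposition~\ref{prop:positive}, and so does $w(S\setminus B,B)$, which is $0$ or a power of $q$. Neither depends on $N$. By induction on $|A|$, starting from $G_\emptyset=1$, every $G_A$ with $A\subseteq[n]$ is a combination of the $e_\mu$ with coefficients in $\mathbb{N}[q-1]$. The case $A=[n]$ is the first statement.
\end{proof}

\begin{remark}
The proof shows in particular that $G_\nu$ is symmetric. When all the cells lie on one diagonal, \eqref{eq:recursion} reduces to the recursion of \cite[Theorem~3.1]{GHQR}.
\end{remark}

\begin{example}
Let $\nu^1$ have three cells, on the diagonals $0,1,2$, and let $\nu^2$ be one cell on the diagonal $1$. In reading order $\nu^1=\{1,2,4\}$ and $\nu^2=\{3\}$. The strict pairs are $(1,2)$ and $(2,4)$, and the attacking pairs are $(2,3)$ and $(3,4)$. Take $a=1$ and $S=\{2,3,4\}$. Then $w(S\setminus B,B)=0$ unless $B\supseteq\{1,2,4\}$. For $B=\{1,2,4\}$ we have $\gamma_B=1$ and $w(\{3\},B)=q$, while for $B=[4]$ we have $\gamma_B=1\cdot(q-1)\cdot q$. Hence
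\[ G_\nu[X;q]=q\,e_3e_1+q(q-1)\,e_4, \]
in agreement with \cite[Example~5.6]{DA}.
\end{example}

\section{Some consequences}

The orientation formula is obtained by unfolding \eqref{eq:recursion}. Given a set $\theta$ of attacking pairs, draw an arrow $a\to b$ whenever $(a,b)$ is strict or belongs to $\theta$. Group the cells according to the smallest cell from which they can be reached along arrows (every cell is reached from itself), and let $\lambda(\theta)$ be the partition formed by the sizes of the groups.

\begin{corollary}[Alexandersson and Sulzgruber \cite{AS}]
We have
\[ G_\nu[X;q]=\sum_\theta (q-1)^{|\theta|}\,e_{\lambda(\theta)}, \]
where $\theta$ runs over all the sets of attacking pairs.
\end{corollary}
\begin{proof}
The right hand side makes sense for any set of cells, and it is $1$ for the empty set, so it suffices to check that it satisfies \eqref{eq:recursion}. In $S\cup\{a\}$, with $a<S$, a set $B\ni a$ is the group of $a$ if and only if
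\begin{enumerate}
\item every cell of $B\setminus\{a\}$ receives an arrow from $B$, and
\item no arrow goes from $B$ to $S\setminus B$.
\end{enumerate}
Give weight $q-1$ to each pair chosen in $\theta$, so that an unconstrained attacking pair contributes a factor $q$. By \eqref{eq:gamma}, the choices inside $B$ satisfying (1) have total weight $\gamma_B$. The choices between $B$ and $S\setminus B$ satisfying (2) have total weight $w(S\setminus B,B)$. The choices inside $S\setminus B$ are free, and they alone determine the other groups, since by (2) a directed path ending in $S\setminus B$ never visits $B$.
\end{proof}

\begin{remark}
In \cite{AS} the cells are grouped instead by the largest cell that they can reach. To get that version, reverse the order of the cells and of every pair. This preserves the property in Lemma~\ref{lem:between}, which is all that we used about $\nu$. It also preserves $G_\nu$, as one sees by replacing $T$ with $N+1-T$ and using the symmetry of $G_\nu$.
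\end{remark}

In \cite[Theorem~5.4]{DA} the $e$-positivity is also phrased in terms of the \emph{path operators} $d_P$ of the Dyck path algebra. These are linear operators on symmetric functions, indexed by the Schr\"oder paths $P$ with no diagonal step on the main diagonal, and $d_{PQ}=d_Pd_Q$ for a concatenation $PQ$. The translation between the two languages is the following known fact (\cite{CM}, see also \cite{AP} and \cite{GHQR}), which we use only here. Identify the pair $a<b$ with the unit square in column $a$ and row $b$, and let $P_\nu$ be the path that has exactly the attacking pairs below it and crosses the strict pairs by its diagonal steps. Then every such path $P$ has the form $P_\nu$, and $d_{P_\nu}(1)=G_\nu[X;q]$.

\begin{corollary}[D'Adderio \cite{DA}]
For every path operator $d_P$, the symmetric function $d_P(1)$ becomes $e$-positive when $q$ is replaced by $q+1$, and $d_P$ is the multiplication by $d_P(1)$.
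\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:main}. In a concatenation $PQ$ no attacking or strict pair joins a cell of $P$ to a cell of $Q$, so the sum over tableaux factors, and $d_P(d_Q(1))=d_{PQ}(1)=d_P(1)\,d_Q(1)$. Every $e_\mu$ has the form $d_Q(1)$, as we see by placing strips of sizes $\mu_1,\mu_2,\dots$ on diagonals far from each other. The second claim follows by linearity.
\end{proof}

\end{document}
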